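# Bubble Profile and an Upper Bound on the Baryon Asymmetry in the Complex 2HDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The baryon asymmetry predicted by the complex Two Higgs Doublet Model (C2HDM) can change by orders of magnitude with the assumed bubble profile. This dependence has so far been studied point by point. Here we bound it analytically. We show that the gradient energy of the CP-violating phase never exceeds its value along the valley of the potential, which we obtain in closed form at leading order. An energy estimate for the top transport equations, in the diffusion approximation and for wall velocities $v_w\le0.1$, then gives an explicit upper bound on the asymmetry. The bound holds for any wall shape and any path in field space. It involves only the invariant CP phase, the wall tension and the largest slope of the top mass. We also show that the kink profile can overestimate the source by an arbitrarily large factor, and we replace it with a profile whose error is bounded. Under the stated approximations, a benchmark point proposed to reproduce the observed asymmetry falls short of it.

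## I. Introduction

The observed baryon-to-entropy ratio, $\eta_{\rm obs}\simeq8.6\times10^{-11}$ [1], requires baryon number violation, C and CP violation, and a departure from equilibrium [2]. The Standard Model has too little CP violation, and its electroweak transition is a crossover [3]. The C2HDM can supply both a new phase and a first-order transition, and its baryon asymmetry has been computed many times [4–6].

These computations need the phase of the top mass across the bubble wall, which is usually modeled by a kink. Gonçalves, Kaladharan and Wu [7] compared the kink with a numerical tunneling profile. The kink usually gave the larger asymmetry, sometimes by orders of magnitude. They also found points where the sign changed, and a point, BP2, where the tunneling profile reached $\eta_{\rm obs}$. The most complete study to date, by Mühlleitner, Plotnikov, Santos and Viana [8], solves the field equations together with up to fifty transport moments [9]. It also finds that the kink gives the larger result at most points. Both studies sample the parameter space, so neither limits what an unsampled profile could produce.

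In this work we derive such a limit. Our main result is

$$
|\eta_B|\le1.8\times10^{-8}\,y_t\,(1+6.2\,w)\,\tan\delta\,\sqrt{\sigma/T^3}. \tag{1}
$$

Here $\delta$ is the invariant CP phase, $\sigma$ is the wall tension and $w=\max|m_t'|/T^2$. Equation (1) is derived for the tree-level phase dependence of the potential and for the diffusion equations of Sec. IV. We also give a version for a general effective potential. We are not aware of an earlier profile-independent bound for this model.

Several ingredients are known. The equation for the relative Higgs phase was studied in Refs. [10–12], and the role of the $Z$ field in the top phase was explained in Ref. [13]. Ref. [14] obtained an approximate phase profile in an extension of the MSSM and related it to electric dipole moments (EDMs). Our transport network is that of Fromme and Huber [15], which builds on Ref. [16]. The maximum principle and weighted energy estimates are standard tools. What is new are the resulting inequalities for the phase and the asymmetry. All numbers below come from closed formulas.

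The paper is organized as follows. Section II describes the model and its phase valley. Section III bounds the bubble profile, and Sec. IV bounds the asymmetry produced by a given profile. Section V combines the two and revisits the kink profile and BP2. We summarize in Sec. VI. The appendices evaluate the constants.

## II. Complex Two Higgs Doublet Model

We consider the 2HDM with a softly broken $\mathbb Z_2$ symmetry, with the top quark coupled to $\Phi_2$. The phase-dependent terms of the tree-level potential are

$$
V_0\supset-m_{12}^2\,\Phi_1^\dagger\Phi_2+\tfrac12\lambda_5(\Phi_1^\dagger\Phi_2)^2+\text{h.c.},
$$

with $m_{12}^2>0$ and $\lambda_5$ complex. The invariant phase is $\delta=\frac12|\arg(-\lambda_5)|$. CP is conserved at $\delta=0$ and $\delta=\pi/2$, and we take $0<\delta<\pi/2$.

For neutral backgrounds $\Phi_i=e^{i\theta_i}(0,\omega_i/\sqrt2)^T$ we define

$$
\omega^2=\omega_1^2+\omega_2^2,\qquad\tan\beta=\omega_2/\omega_1,\qquad x=\omega_1\omega_2,\qquad\theta=\theta_2-\theta_1 .
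$$

After a constant shift of $\theta$, and a CP transformation if needed, the potential is

$$
V=V_r(\omega_1,\omega_2,T)-m_{12}^2\,x\cos(\theta-\delta)-\tfrac14|\lambda_5|\,x^2\cos2\theta. \tag{2}
$$

The function $V_r$ is arbitrary. It includes the top and gauge loops, the thermal masses and the phase-independent part of the scalar loops. Equation (2) omits only the phase dependence of the scalar loops.

The replacement $(\cos\theta,\sin\theta)\to(|\cos\theta|,|\sin\theta|)$ leaves $|\partial_z\theta|$ unchanged and lowers $V$ wherever $\theta$ is outside the first quadrant. At fixed $\omega_i(z)$, the phase profile of lowest energy therefore lies in $[0,\pi/2]$. This is the profile we consider. In this range,

$$
\partial_\theta V=m_{12}^2\,x\sin\theta\cos\theta\,[\,r-g(\theta)\,],\qquad
r=\frac{|\lambda_5|x}{m_{12}^2},\qquad
g(\theta)=\frac{\sin\delta}{\sin\theta}-\frac{\cos\delta}{\cos\theta}.
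$$

The function $g$ decreases strictly from $+\infty$ to $-\infty$, and $g(\delta)=0$. Hence $\partial_\theta V$ has a single zero $\theta_0\in(0,\delta]$, given by

$$
\frac{\sin\delta}{\sin\theta_0}-\frac{\cos\delta}{\cos\theta_0}=r, \tag{3}
$$

and $\partial_\theta^2V>0$ there. We call $\theta_0$ the *valley*. It decreases with $x$. With $t=\tan\theta_0$ and $\tau=\tan\delta$, its slope obeys

$$
\left|x\frac{d\theta_0}{dx}\right|=\left|\frac{g(\theta_0)}{g'(\theta_0)}\right|=\frac{t(\tau-t)}{\tau+t^3}\le\frac{\tan\delta}{4}. \tag{4}
$$

To first order in CP violation, Eq. (3) becomes

$$
\theta_0=\frac{\delta}{1+r}\quad(\delta\ll1),\qquad\quad
\frac\pi2-\theta_0=\frac{\pi/2-\delta}{1-r}\quad\left(\frac\pi2-\delta\ll1,\ r<1\right). \tag{5}
$$

The first form shows that the factor $1/4$ in Eq. (4) is attained at $r=1$ as $\delta\to0$.

## III. Bubble Profile

### A. Equation for the top phase

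We take a planar wall with the symmetric phase at $z\to+\infty$. Primes on profiles denote $\partial_z$. The gradient energy density is

$$
\tfrac12\sum_i\left[\omega_i'^2+\omega_i^2(\theta_i'-Z)^2\right],
$$

where the gauge coupling is absorbed in $Z$. Varying $Z$ gives $Z=\sum_i\omega_i^2\theta_i'/\omega^2$, and the phase term reduces to $\frac12\rho\,\theta'^2$. The relative phase then obeys [10–12]

$$
(\rho\,\theta')'=\partial_\theta V,\qquad\rho=\omega_1^2\omega_2^2/\omega^2. \tag{6}
$$

The top quark has mass $m=y_t\omega_2/\sqrt2$. Up to an irrelevant sign, it feels the gauge-invariant phase gradient $\theta_t'=\theta_2'-Z=\cos^2\!\beta\,\theta'$ [13]. The semiclassical source is linear in $J=m^2\theta_t'$ and $J'$ at every order of the moment expansion [9]. From Eq. (6),

$$
J=\tfrac12y_t^2\,\rho\,\theta',\qquad J'=\tfrac12y_t^2\,\partial_\theta V. \tag{7}
$$

We never use the equations for the moduli. The $\omega_i(z)$ can be any smooth positive functions of finite gradient energy, so they may include any friction. We take $\theta$ bounded and of finite gradient energy, with $\rho\theta'\to0$ at both ends.

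### B. Bounds on the profile

In this subsection $V$ may be the full effective potential. We assume only the following *valley condition*: over the range of phases visited by the wall, $\partial_\theta V$ has a single zero $\theta_0(\omega_1,\omega_2)$, and $\partial_\theta^2V>0$ there. Section II established this for Eq. (2). The phase need not be small.

Define $\mathcal E[\theta]=\int dz\,\rho\,\theta'^2$. Multiplying Eq. (6) by $\theta-\theta_0$ and integrating by parts gives

$$
\mathcal E[\theta]+\int dz\,(\theta-\theta_0)\,\partial_\theta V=\int dz\,\rho\,\theta'\theta_0'\le\sqrt{\mathcal E[\theta]\,\mathcal E[\theta_0]}. \tag{8}
$$

The second term on the left is nonnegative by the valley condition. Therefore

$$
\boxed{\ \mathcal E[\theta]\le\mathcal E[\theta_0]\ } \tag{9}
$$

The right side can be evaluated without solving any differential equation.

Equation (8) also bounds its own second term by $\mathcal E[\theta_0]/4$. If $|\partial_\theta V|\le U_{\max}|\theta-\theta_0|$, it follows that

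$$
\int dz\,J'^2\le\tfrac1{16}\,y_t^4\,U_{\max}\,\mathcal E[\theta_0]. \tag{10}
$$

The valley thus controls both $J$ and $J'$, whatever transport scheme is used.

Damping of the phase changes little. Add a term $\gamma\rho\theta'$ to the left of Eq. (6), and suppose that $(\theta-\theta_0)\partial_\theta V\ge\rho M_0^2(\theta-\theta_0)^2$ with $|\gamma|<2M_0$. Completing the square in Eq. (8) multiplies the right side of Eq. (9) by $(1-\gamma^2/4M_0^2)^{-2}$. We set $\gamma=0$ below.

There is also a pointwise bound. Let $j=\rho\theta'$. At an extremum of $j$ we have $\partial_\theta V=j'=0$, so $\theta=\theta_0$ there. Differentiating Eq. (6) at that point gives

$$
j''=(\partial_\theta^2V)(\theta'-\theta_0').
$$

Hence $j\le\rho\theta_0'$ at a maximum and $j\ge\rho\theta_0'$ at a minimum. Since $j$ vanishes at both ends,

$$
\min\left(0,\ \inf_z\rho\theta_0'\right)\le\rho\,\theta'\le\max\left(0,\ \sup_z\rho\theta_0'\right). \tag{11}
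$$

In particular, if $\theta_0$ is monotonic along the wall, then so is $\theta_t$. The same proof applies to a critical bubble, with $\rho$ and $V$ multiplied by the squared radius.

A reversal of $\theta_t'$, as reported for BP3 in Ref. [7], therefore requires a non-monotonic valley or a failure of the valley condition. It cannot occur for Eq. (2) with monotonic $x(z)$.

### C. Profile without the $Z$ field

Suppose that one keeps $\Phi_1$ real and also sets $Z=0$, which is how we read the parametrization of Ref. [7]. Then $\theta_t=\theta$, and $\rho$ is replaced by $\hat\rho=\omega_2^2\ge\rho$. We denote the resulting current by $\hat\jmath$.

To first order in CP violation the moduli are unchanged, and $\partial_\theta V=U(z)(\theta-\theta_0)$ with $U>0$. Dividing Eq. (6) by $U$ and differentiating gives

$$
j/\rho-(j'/U)'=\theta_0',
$$

and likewise for $\hat\jmath$ and $\hat\rho$. Let $\theta_0'\ge0$, so that $j\ge0$ by Eq. (11). The difference $\psi=\hat\jmath-j$ satisfies

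$$
\psi/\hat\rho-(\psi'/U)'=j\,(1/\rho-1/\hat\rho)\ge0 .
$$

The left side would be negative at a negative minimum of $\psi$, so $\psi\ge0$. For a monotonic valley, omitting the $Z$ field therefore overestimates $|J|$ at every point of the wall.

## IV. Baryon Asymmetry Calculation

### A. Transport equations

In this section we set $T=1$ and write $v=v_w$. We use the two-moment network of Refs. [4, 15], which is also the one used in Ref. [7], in its diffusion form. That is, we evaluate the thermal averages in the transport operator at zero mass and drop the $\tilde K_5$ and $\tilde K_6$ terms. The mass dependence of the source and of the reaction rates is kept exactly.

Let $\mu_c$ be the chemical potential of the conjugate right-handed top, and define

$$
Y_t=\mu_t+\mu_c+\mu_h,\qquad Y_b=\mu_b+\mu_c+\mu_h,\qquad X=10(\mu_t+\mu_b)-8\mu_c .
$$

With $\mathcal L=D\partial_z^2+v\partial_z$ and $\mathcal L_h=D_h\partial_z^2+v\partial_z$, the equations are

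$$
\begin{aligned}
\mathcal L\mu_t+3DS'&=\Gamma_yY_t+2\Gamma_m(\mu_t+\mu_c)+\Gamma_W(\mu_t-\mu_b)+\Gamma_{ss}X,\\
\mathcal L\mu_c+3DS'&=\Gamma_y(Y_t+Y_b)+2\Gamma_m(\mu_t+\mu_c)+\Gamma_{ss}X,\\
\mathcal L\mu_b&=\Gamma_yY_b-\Gamma_W(\mu_t-\mu_b)+\Gamma_{ss}X,\\
\chi\,\mathcal L_h\mu_h&=\Gamma_y(Y_t+Y_b)+\tfrac43\Gamma_h\mu_h .
\end{aligned} \tag{12}
$$

The factor $\chi=8/3$ counts the two Higgs doublets, and the chemical potentials decay at both ends. The source is

$$
S=-vK_8J'+vK_9J\,(m^2)' .
$$

It is normalized per color, as in Ref. [15]. The equations printed in Ref. [7] have a source three times smaller.

We take the rates of Ref. [15]:

$$
D=6,\quad D_h=20,\quad\Gamma_y=4.2\times10^{-3},\quad\Gamma_{ss}=4.9\times10^{-4},\quad\Gamma_W=\tfrac1{60},\quad\Gamma_m=\tfrac{m^2}{63}.
$$

The rate $\Gamma_h(z)\ge0$ is arbitrary.

The left-handed chemical potential is $\mu_{B_L}=X/4$. With $\Gamma_{ws}=10^{-6}$ and $g_\star=106.75$, the asymmetry is

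$$
\eta_B=\frac{405\,\Gamma_{ws}}{16\pi^2g_\star}\,\frac Iv\simeq2.40\times10^{-8}\,\frac Iv,\qquad I=\int_0^\infty dz\,X. \tag{13}
$$

The weak sphalerons switch off at $z=0$, and we assume nothing about where this point lies in the wall. The washout factor is discussed at the end of the section.

### B. Response kernel

The combination $B=\mu_t+\mu_b-\mu_c$ has no source. By Eq. (12) it obeys

$$
\mathcal LB=\Gamma_{ss}X,\qquad X=\tfrac43\mu_5+\tfrac{28}3B,\qquad\mu_5=\tfrac12(\mu_t+\mu_b)+\mu_c. \tag{14}
$$

Integrating over $z>0$ gives $\Gamma_{ss}I=-(DB'+vB)|_{z=0}$. Define

$$
\Gamma_B=\tfrac{28}3\Gamma_{ss},\qquad\Delta=\sqrt{v^2+4D\Gamma_B},\qquad q_\pm=\frac{\Delta\mp v}{2D},\qquad k_\pm=\frac{\Delta\pm v}{2\Delta}.
$$

The Green function of $\Gamma_B-\mathcal L$ is $e^{q_+z}/\Delta$ for $z<0$ and $e^{-q_-z}/\Delta$ for $z>0$. Solving Eq. (14) for $B$ then yields

$$
I=\frac43\int dz\,k\,\mu_5,\qquad
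k(z)=\begin{cases}k_+e^{-q_+z},&z>0,\\-k_-e^{q_-z},&z<0.\end{cases} \tag{15}
$$

The kernel has total weight $\int dz\,k=v/\Gamma_B$. Integrating by parts on each half-line gives

$$
\int dz\,k\,\mu_h=\frac v{\Gamma_B}\mu_h(0)+\int dz\,k_1\,\mu_h', \tag{16}
$$

where $k_1=k/q_+$ for $z>0$ and $k_1=-k/q_-$ for $z<0$.

### C. Energy estimate

We first remove $J'$ from the source. Appendix A shows that

$$
3S=-v\,(a_0J)'-v\,a_1m'J,\qquad ma_0\le0.13,\quad m^2a_0\le0.175,\quad ma_1\le0.105, \tag{17}
$$

where $a_0(m)$ and $a_1(m)$ are positive. Set $\mu_0=va_0J$ and $\tilde\mu=\mu-\mu_0e$. The vector $e$ equals one in the $t$ and $c$ components and zero in the others, so the shift leaves $B$ unchanged. The left sides of the first two equations in (12) become

$$
(D\tilde\mu'+v\tilde\mu+F)',\qquad F=v\,(va_0-Da_1m')\,J .
$$

Equation (16) requires control of $\mu_h(0)$. We obtain it from the weight

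$$
W(z)=\min(1,e^{\zeta z}),\qquad\zeta=v/D_h .
$$

For any decaying function $f$, integration by parts gives

$$
G[f]\equiv\int dz\,(Wf)'(Df'+vf)=D\!\int dz\,Wf'^2+\frac\zeta2(v-D\zeta)\!\int_{-\infty}^0\!dz\,Wf^2+\frac{D\zeta}2f(0)^2. \tag{18}
$$

Every term is nonnegative because $D<D_h$. For the Higgs, $D$ is replaced by $D_h$ and the middle term vanishes:

$$
G_h[f]=D_h\!\int dz\,Wf'^2+\frac v2f(0)^2 .
$$

Multiply the four equations (12) by $W\tilde\mu_t$, $W\tilde\mu_c$, $W\mu_b$ and $W\mu_h$, and the first of Eqs. (14) by $9WB$. Summing and integrating gives

$$
\sum_{a=t,c}\left(G[\tilde\mu_a]+\!\int dz\,(W\tilde\mu_a)'F\right)+G[\mu_b]+9G[B]+\chi G_h[\mu_h]+R(\tilde\mu,\mu)=0. \tag{19}
$$

Here $R(\cdot,\cdot)$ is the symmetric bilinear form associated with

$$
R[\mu]=\int dz\,W\left[\Gamma_y(Y_t^2+Y_b^2)+2\Gamma_m(\mu_t+\mu_c)^2+\Gamma_W(\mu_t-\mu_b)^2+\Gamma_{ss}X^2+\tfrac43\Gamma_h\mu_h^2\right].
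$$

The strong sphaleron terms form a square because $\mu_t+\mu_b+\mu_c+9B=X$.

We now complete squares. With $\bar\mu=\mu-\frac12\mu_0e$, we have $R(\tilde\mu,\mu)=R[\bar\mu]-\frac14R[\mu_0e]$. Since $W\le1$,

$$
R[\mu_0e]\le\int dz\,(8\Gamma_m+\Gamma_0)\,\mu_0^2,\qquad\Gamma_0=5\Gamma_y+\Gamma_W+4\Gamma_{ss}.
$$

The first two terms of Eq. (18) give, for $a=t,c$,

$$
G[\tilde\mu_a]+\int dz\,(W\tilde\mu_a)'F\ge-\frac14\left(\frac1D+\frac2{D_h-D}\right)\int dz\,F^2 .
$$

Finally, $R[\bar\mu]\ge2\Gamma_y\int dz\,W\bar Y^2$, where

$$
\bar Y=\tfrac12(\bar Y_t+\bar Y_b)=\mu_5+\mu_h-\tfrac34\mu_0 .
$$

Dropping the other nonnegative terms of Eq. (19), we arrive at

$$
2\Gamma_y\!\int dz\,W\bar Y^2+\chi D_h\!\int dz\,W\mu_h'^2+\frac{\chi v}2\mu_h(0)^2\le\frac{\Sigma^2}4, \tag{20}
$$

with

$$
\Sigma^2=\int dz\left[(8\Gamma_m+\Gamma_0)\,\mu_0^2+2\left(\frac1D+\frac2{D_h-D}\right)F^2\right].
$$

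In terms of $\bar Y$, Eq. (15) reads $I=\int k\mu_0+\frac43\int k(\bar Y-\mu_h)$. Equations (16) and (20) and the Cauchy–Schwarz inequality now give

$$
|I|\le\|k\|\,\|\mu_0\|+\tfrac12\Lambda\Sigma,\qquad
\Lambda^2=\frac{16}9\left[\int\frac{dz\,k^2}{2\Gamma_yW}+\int\frac{dz\,k_1^2}{\chi D_hW}+\frac{2v}{\chi\Gamma_B^2}\right], \tag{21}
$$

where $\|\cdot\|$ is the $L^2$ norm. The constant $\Lambda$ does not depend on the wall.

By Eq. (17), both $\|\mu_0\|$ and $\Sigma$ are bounded by multiples of $\|m\theta_t'\|$. Appendix B evaluates the constants. Restoring $T$, we find for $0<v_w\le0.1$

$$
\boxed{\ |\eta_B|\le10^{-7}\,(1+6.2\,w)\,N,\qquad N^2=\frac1{T^3}\int dz\,m^2\theta_t'^2\ } \tag{22}
$$

This holds for any $m(z)$ and $\theta_t(z)$, whether or not they solve the field equations.

Equation (22) is also independent of where the sphalerons switch off. A general sphaleron weight $f_s(z)$ that vanishes at $z\to-\infty$ satisfies

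$$
\int dz\,f_sX=\int df_s(z_0)\int_{z_0}^\infty dz\,X .
$$

The bound is therefore multiplied by the total variation of $f_s$. A smooth monotonic switch costs nothing. The washout factor $e^{-45\Gamma_{ws}z/4v_w}$, omitted in Eq. (13), costs at most a factor of two. At $v_w=0.1$ its range is about $9\times10^3/T$, far longer than the diffusion lengths.

## V. Baryon Asymmetry in the C2HDM

### A. Upper bound

From Sec. III A, $m^2\theta_t'^2=\frac12y_t^2\cos^2\!\beta\,\rho\,\theta'^2$. Let $c_{\max}\le1$ be the largest value of $\cos\beta$ in the wall. Equations (9) and (22) give

$$
|\eta_B|\le10^{-7}\,(1+6.2\,w)\,\frac{y_t\,c_{\max}}{\sqrt2}\sqrt{\frac{\mathcal E[\theta_0]}{T^3}}. \tag{23}
$$

This applies to any effective potential that satisfies the valley condition.

For the potential (2), the valley depends only on $x$, and

$$
\rho\,\theta_0'^2=\left(x\frac{d\theta_0}{dx}\right)^2\frac{(\omega_2\omega_1'+\omega_1\omega_2')^2}{\omega^2}\le\frac{\tan^2\delta}{16}\,(\omega_1'^2+\omega_2'^2). \tag{24}
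$$

The last step uses Eq. (4) and the Cauchy–Schwarz inequality. Defining $\sigma=\int dz\,(\omega_1'^2+\omega_2'^2)$, we obtain **Eq. (1)**. No assumption has been made about the shape of the wall or its path in the $(\omega_1,\omega_2)$ plane.

For a static wall, $\sigma$ is at most the full surface tension. Energy conservation also gives $w\le y_t\sqrt{V_b}/T^2$, where $V_b$ is the barrier height along the path.

If $\beta$ is constant across the wall, the equality in Eq. (24) gives the stronger form

$$
N^2\le\frac1{T^3}\int dz\,\kappa^2m'^2,\qquad\kappa=2\cos^2\!\beta\left|x\frac{d\theta_0}{dx}\right|. \tag{25}
$$

Equation (1) is then improved by a factor $\cos\beta\sin2\beta$. For $\delta$ near $\pi/2$, where $\tan\delta$ is large, one should use Eq. (23) or (25) with the second form of Eq. (5).

### B. Kink and valley profiles

Take constant $\beta$, small $\delta$, and $\omega=\omega_bu$ with $u=\frac12[1-\tanh(z/L)]$. Let $m_b$ and $r_b$ be the values of $m$ and $r$ in the broken phase, so that $r=r_bu^2$.

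The kink profile makes the phase linear in $u$, with total change $\Delta\theta=\delta\,r_b/(1+r_b)$. Using $|u'|=2u(1-u)/L$, we find

$$
N_{\rm kink}^2=\frac{m_b^2\cos^4\!\beta\,\Delta\theta^2}{10\,LT^3}.
$$

For the true profile we insert $\kappa=2\delta\cos^2\!\beta\;r/(1+r)^2$ into Eq. (25). With $1-u\le1$ and $\int_0^\infty dr\,r^2/(1+r)^4=1/3$, this gives

$$
N^2\le\frac{4m_b^2\,\delta^2\cos^4\!\beta}{3r_bLT^3},\qquad\quad\frac{N^2}{N_{\rm kink}^2}\le\frac{40}3\,\frac{(1+r_b)^2}{r_b^3}. \tag{26}
$$

Now let $m_{12}^2\to0$ at fixed $\delta$ and fixed moduli, so that $r_b\to\infty$. The potential conserves CP in this limit, and Eq. (26) shows that the true asymmetry vanishes. The kink source instead tends to a nonzero limit, because $\Delta\theta\to\delta$. Wherever the limiting kink asymmetry is nonzero, its ratio to the true asymmetry is unbounded. By Eq. (10), the same conclusion holds in any transport scheme in which $\eta_B$ depends continuously on $J$ and $J'$ in $L^2$.

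The reason is that the phase changes mostly near $r\sim1$, where the top is still light if $r_b$ is large. The kink moves this change into the region where the top is heavy. Large $r_b$ corresponds to a pseudoscalar mass well above the soft-breaking scale, which is common for strong transitions. This offers an explanation of the trend seen in Refs. [7, 8].

The valley itself is a better approximation, and its error can be bounded. To first order in CP violation, write $\partial_\theta V=\rho M_A^2(z)(\theta-\theta_0)$. The difference $\xi=\theta-\theta_0$ obeys

$$
(\rho\,\xi')'=\rho M_A^2(\xi-\xi_0),\qquad\xi_0=\frac{(\rho\,\theta_0')'}{\rho M_A^2}.
$$

This is Eq. (6) with valley $\xi_0$, so $\mathcal E[\xi]\le\mathcal E[\xi_0]$. Since $\eta_B$ is linear in $J$, Eq. (22) implies

$$
\left|\eta_B-\eta_B[\theta_0]\right|\le10^{-7}\,(1+6.2\,w)\,\frac{y_t\,c_{\max}}{\sqrt2}\sqrt{\frac{\mathcal E[\xi_0]}{T^3}}. \tag{27}
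$$

For a wall with a single length scale $L$, this is smaller than Eq. (23) by a factor of order $(M_AL)^{-2}$.

### C. Required CP violation

Suppose that $\beta$ keeps its zero-temperature value in the wall. Let $h$ and $A$ be the canonically normalized radial and phase directions, and let $v_0=246$ GeV. In the vacuum,

$$
\kappa_0\equiv\kappa(v_0)=\cot\beta\,\frac{|\mathcal M^2_{hA}|}{\mathcal M^2_{AA}}. \tag{28}
$$

In the alignment limit, and to first order in CP violation, $\kappa_0=|\tilde\kappa_t|\,|1-m_h^2/m_A^2|$. Here $\tilde\kappa_t$ is the CP-odd top coupling of the 125 GeV boson.

With $M^2=m_{12}^2/(\sin\beta\cos\beta)$, Eq. (5) gives

$$
\kappa(\omega)=\kappa_0\,\frac{\omega^2}{v_0^2}\left[\frac{m_A^2}{M^2+(m_A^2-M^2)\,\omega^2/v_0^2}\right]^2\le Q\kappa_0\qquad(\omega\le v_0).
$$

The factor is $Q=1$ for $m_A^2\le2M^2$, and $Q=m_A^4/[4M^2(m_A^2-M^2)]$ otherwise.

For tanh moduli, $\int dz\,m'^2=m_b^2/3L$ and $w=m_b/(2LT^2)$. Equations (22) and (25) then give the following necessary conditions for reaching $\eta_{\rm obs}$.

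| $m_b/T$ | $LT$ | Minimum $Q\kappa_0$ |
|---|---|---|
| 0.8 | 10 | $4.7\times10^{-3}$ |
| 1.0 | 5 | $2.0\times10^{-3}$ |
| 1.5 | 3 | $6.7\times10^{-4}$ |

For comparison, the top-loop contribution to the electron EDM gave $|\tilde\kappa_t|<0.01$ for $|d_e|<8.7\times10^{-29}\,e\,$cm [17]. Rescaling to the limit $4.1\times10^{-30}\,e\,$cm [18] gives $|\tilde\kappa_t|\lesssim5\times10^{-4}$. Other C2HDM diagrams can cancel the top loop [19], so this comparison is indicative and is not an exclusion. It agrees with the tension found numerically in Ref. [20].

### D. Benchmark point BP2

Ref. [7] reports $\eta_B=1.09\times10^{-10}$ for BP2 with the tunneling profile. The point has $\tan\beta=11.346$, $\cos(\beta-\alpha)=0.2129$ and $\alpha_c=-0.0030$. We assign the heavy neutral masses as $m_2=227.3$ GeV and $m_3=446.8$ GeV. This is the ordering for which BP3 and BP4 of that paper have a perturbative $\lambda_1$.

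To first order in $\alpha_c$, the mass matrix of Ref. [7] gives

$$
|\mathcal M_{hA}^2|=\frac{|\alpha_c|\,(m_3^2-m_2^2)\sin2\beta}{|\sin(\alpha+\beta)|},\qquad\mathcal M_{AA}^2=m_3^2 .
$$

Equations (5), (25) and (28) then imply

$$
\frac{\delta\,r_0}{(1+r_0)^2}=2.2\times10^{-3},\qquad1+r_0=\frac{m_3^2}{M^2}.
$$

The tabulated $m_{12}^2$ would make $\lambda_1$ negative and appears to be a misprint. We instead allow every value with $0<\lambda_1<4\pi$. The relation

$$
M^2\sin^2\!\beta=m_2^2\cos^2\!\alpha+m_h^2\sin^2\!\alpha-\lambda_1v_0^2\cos^2\!\beta
$$

then gives $2.8<r_0<3.4$, and hence $\delta<0.013$.

We estimate the tension from the thin-wall nucleation condition $16\pi\sigma^3/(3T\Delta V^2)=140$. The tabulated latent heat is $0.50\,T^4$ and the supercooling is $(T_c-T_n)/T_c=2.5\times10^{-3}$. Thus $\Delta V\simeq1.25\times10^{-3}\,T^4$ and $\sigma\simeq0.024\,T^3$. A tanh wall of this tension has $w\simeq0.02$, and we allow $w\le0.1$.

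For an arbitrary path in field space, Eq. (1) gives $|\eta_B|\lesssim6\times10^{-11}$. With the source normalization printed in Ref. [7], this becomes

$$
|\eta_B|\lesssim2\times10^{-11},
$$

or $4\times10^{-11}$ with the worst-case washout factor. If $\beta$ stays at its vacuum value, these limits fall by a further factor of 65. Within Eqs. (2) and (12) and the thin-wall estimate, BP2 cannot produce the reported asymmetry.

## VI. Summary

We have bounded the baryon asymmetry of the C2HDM without assuming a bubble profile. The gradient energy of the CP-violating phase is at most that of the valley of the potential, Eq. (9). The asymmetry is at most a known multiple of the square root of this energy, Eq. (23). For the tree-level phase dependence, these combine into the closed form (1).

The same analysis accounts for the profile dependence. The kink retains a source in a CP-conserving limit, so its error is unbounded. For a monotonic valley, the top phase cannot reverse direction, and omitting the $Z$ field overestimates $|J|$ at first order in CP violation. The valley profile (3) is algebraic and comes with the error bound (27).

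The results have different ranges of validity. The profile inequalities of Sec. III are independent of the transport scheme, and they apply to the full effective potential whenever the valley condition holds. The closed form (1) neglects the phase dependence of scalar loops. The constant in Eq. (22) is proved for the diffusion network (12) at $v_w\le0.1$, and we do not expect it to be optimal. We have not extended it to mass-dependent averages in the transport operator or to higher moments, both of which can change the asymmetry appreciably [8, 9, 15].

## Appendix A: Thermal averages

Set $T=1$, and let $n(E)=-f_0'(E)=1/[4\cosh^2(E/2)]$. The source coefficients are [15]

$$
K_8=\left\langle\frac{|p_z|f_0'}{2E^2E_z}\right\rangle,\qquad K_9=\left\langle\frac{|p_z|}{4E^3E_z}\left(\frac{f_0'}E-f_0''\right)\right\rangle .
$$

Here $E_z^2=p_z^2+m^2$, and the averages are normalized to $\int d^3p\,f_0'|_{m=0}=-2\pi^3/3$. The angular average of $|p_z|/E_z$ is $(E-m)/p$. After one integration by parts in $K_9$,

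$$
K_8=\frac3{\pi^2}\int_m^\infty dE\,n\,\frac{E-m}E,\qquad K_9=\frac{3m}{2\pi^2}\int_m^\infty dE\,\frac n{E^3}.
$$

The decomposition in Eq. (17) follows with

$$
a_0=3K_8,\qquad a_1=-3\left(\frac{dK_8}{dm}+2mK_9\right)=\frac9{\pi^2}\int_m^\infty dE\,n\,\frac{E^2-m^2}{E^3}.
$$

Integrating by parts again, with $-n'\ge0$, gives

$$
a_0=\frac9{\pi^2}\int_m^\infty dE\,(-n')\,m\,\Psi_0(E/m),\qquad a_1=\frac9{\pi^2}\int_m^\infty dE\,(-n')\,\Psi_1(E/m),
$$

where $\Psi_0(t)=t-1-\ln t$ and $\Psi_1(t)=\ln t-\frac12(1-t^{-2})$.

Each of the following ratios has a single maximum for $t>1$:

- $\Psi_0/t^2\le0.102$, with the maximum at $t-1=2\ln t$, or $t\simeq3.51$.
- $\Psi_0/t^3\le0.0388$, with the maximum at $2(t-1)=3\ln t$, or $t\simeq2.14$.
- $\Psi_1/t\le0.23$, with the maximum at $2\ln t=3(1-t^{-2})$, or $t\simeq4.10$.

The moments $\int_0^\infty dE\,(-n')E^k$ equal $1/2$, $2\ln2$ and $\pi^2/2$ for $k=1,2,3$. Therefore

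$$
ma_0\le\frac9{\pi^2}(0.102)(2\ln2)<0.13,\qquad m^2a_0\le\frac92(0.0388)<0.175,\qquad ma_1\le\frac9{2\pi^2}(0.23)<0.105 .
$$

## Appendix B: Constants in the bound

Define $P_+=k_+^2/(2q_+)$ and $P_-=k_-^2/(2q_--\zeta)$. Then

$$
\|k\|^2\le\int\frac{dz\,k^2}W=P_++P_-,\qquad\int\frac{dz\,k_1^2}W=\frac{P_+}{q_+^2}+\frac{P_-}{q_-^2}.
$$

The two terms with subscript $+$ increase with $v$, and the two with subscript $-$ decrease. For $v\le0.1$ we may therefore evaluate the former at $v=0.1$ and the latter at $v=0$. With $\Gamma_B=4.573\times10^{-3}$, this gives $q_+=0.02051$, $P_+=10.13$, $q_-=0.02761$ and $P_-=4.53$. Hence

$$
\|k\|\le3.83,\qquad\Lambda^2\le\tfrac{16}9\,(1746+564+3587),\qquad\Lambda\le103 .
$$

Since $J=m\cdot m\theta_t'$, Eq. (17) gives

$$
\|\mu_0\|\le0.13\,vN,\qquad\|F\|\le(0.013+0.63\,w)\,vN .
$$

With $\Gamma_0=0.0396$,

$$
\frac{\Sigma^2}{v^2N^2}\le\frac8{63}(0.175)^2+\Gamma_0(0.13)^2+\frac{13}{21}(0.013+0.63\,w)^2\le(0.0683+0.496\,w)^2 .
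$$

Equation (21) becomes $|I|\le(4.02+25.6\,w)\,vN$. Inserting this into Eq. (13) gives Eq. (22).

Ref. [8] uses the newer rates $\Gamma_m=0.26\,m^2$, $\Gamma_y=6\times10^{-3}$, $\Gamma_{ss}=2.7\times10^{-3}$, $\Gamma_{ws}=8\times10^{-7}$ and $D_h=14$. We insert these into Eq. (12), with a common quark diffusion constant $D=7.1$ and $\Gamma_W=1/(3D_h)$. At $v=0.1$ the same steps give $\Lambda\simeq31$ and $|\eta_B|\le0.81\times10^{-7}(1+2.6\,w)N$. Equation (22) therefore holds for these rates as well.
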